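\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{tv}{Lemma}
\newtheorem{theo}{Theorem}
\let\p\partial
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\D{\mathcal D}
\def\g{\mathfrak g}
\def\w{\mathfrak w}
\def\f{\mathfrak f}
\def\ad{\operatorname{ad}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\pf{\noindent{\it Proof.}\ }

\title{Group classification of differential equations with
infinite-dimensional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which partial differential equations have infinitely many Lie
symmetries. We prove that, near a generic point, a Lie algebra of vector fields
given by analytic determining equations either contains an infinite-dimensional
abelian subalgebra or is a direct sum of a finite-dimensional algebra and
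finitely many Witt algebras. Transitivity is not assumed. It follows that an
analytic scalar equation, of any order $k\ge2$ in any number $N\ge2$ of
variables, is either contact-equivalent to a partially linear equation or has a
symmetry algebra of the second kind. In the latter case there are at most $N+1$
Witt summands, and the dimension of the rest is bounded in terms of $N$ and $k$.
As an application we treat fully nonlinear heat conductivity equations in any
dimension. For them every Witt summand is a copy of the conformal algebra of the
plane. In two space variables, the second-order equations with infinite symmetry
are the partially linear ones and two explicit families, one of which contains
the Ricci flow.
\end{abstract}

\section{Introduction}

The group classification of a class of differential equations usually ends with
two statements. The first is a list of the equations with extended symmetry. The
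second explains why the list stops: an equation with too many symmetries is a
linear equation in disguise. Zhdanov and Lahno \cite{zl} obtained both for
\begin{equation}\label{zl}
u_t=u_{xx}+F(t,x,u,u_x).
\end{equation}
They found that, linearizable equations such as the Burgers equation aside, the
symmetry algebra has dimension at most four. The quasilinear class was treated in
\cite{blz}. Magadeev \cite{mag} proved that an evolution equation of order
$m\ge2$ in one space variable has at most $m+5$ contact symmetries unless a
contact transformation makes it linear. See \cite{bl} for recent work on this
bound.

These results depend on lists of low-dimensional Lie algebras or of
transformation groups of the plane, and such lists are not available in general.
The second statement also fails as soon as one leaves this setting. The equation
$u_t=f(\Delta u)$ allows any harmonic function to be added to $u$. The Liouville
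equation $u_{xy}=e^u$ and the two-dimensional Ricci flow $u_t=e^{-u}\Delta u$
admit all conformal maps of the plane. Many further examples have come out of
classifications of particular classes \cite{dks} and of equations invariant under
a prescribed algebra \cite{hz}. The criterion of Kumei and Bluman \cite{kb}
recognizes linearizable equations, but it starts from symmetries that already
have the required form. The obstacle to a general answer, pointed out in
\cite{zl}, is that little is known about the subgroups of infinite-parameter
groups.

We show that these examples exhibit the only two mechanisms that exist. Call a
scalar equation {\em partially linear} if it has the form
\begin{equation}\label{pl}
\Phi(x,L_1u,\dots,L_ru)=0,
\end{equation}
where the $L_i$ are linear differential operators whose common kernel is
infinite-dimensional. We prove that an analytic equation is either locally
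contact-equivalent to (\ref{pl}), or its symmetry algebra consists of a bounded
number of Witt algebras and a part of bounded finite dimension. This is the
second statement above for every scalar equation, with no restriction on its
type, its order or the number of variables. It comes from a structure theorem for
Lie algebras of vector fields, which applies to systems as well.

The simple constituents of transitive algebras of formal vector fields are known
from the work of Cartan \cite{car} and Guillemin \cite{gui}, and we use Cartan's
list. That theory does not settle our problem, because symmetry algebras are often
intransitive and a formal subalgebra gives no change of variables. We borrow from
the theory of superstable groups \cite{bel} the device of studying centralizers
in a minimal counterexample. The removal of finite-dimensional submodules in
Lemma~\ref{l1} follows the idea of the strong identity component in \cite{cs}.

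Section 2 contains the definitions and the classical results we need. In
Section 3 we prove the structure theorem. Section 4 applies it to general scalar
equations and Section 5 to heat conductivity equations. In Section 6 we compare
the results with earlier classifications.

\section{Description of the method}

All functions and vector fields are real analytic, and all considerations are
local. Let $U\subset\R^d$ be a connected open set, $K$ the field of quotients of
analytic functions on $U$, and $\D=K[\p_1,\dots,\p_d]$. A linear homogeneous
system of differential equations for a vector field $G$ generates a submodule
$R\subset\D^d$. The module $M=\D^d/R$ consists of the linear differential
expressions in $G$, taken modulo the system.

If the local solutions are closed under the commutator, we call them a {\em Lie
sheaf} $\g$. Subsheaves and ideals are always understood to be defined by such
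systems, possibly on a smaller open set. We write $\hat\g$ for the space of formal
solutions at a point. It is linearly compact, so continuous linear maps send its
closed subspaces to closed subspaces.

We rely on three classical results.
\begin{itemize}
\item[(R)] {\em Riquier--Janet theory} \cite{riq,sei}. The ring $\D$ is
Noetherian. Rank the derivatives of the components of $G$ by order and then
lexicographically. The set of leading derivatives of $R$ is unchanged when $U$ is
shrunk and increases strictly with $R$. By Dickson's lemma, every nonempty family
of such sets has a maximal member. Off a proper analytic subset, which we discard,
the $j$-jets of analytic solutions coincide with the $j$-jets of formal solutions.
They form a vector bundle dual to the space of expressions of order at most $j$ in
$M$. Hence $\dim\g=\dim_KM$, analytic germs are dense in $\hat\g$, and an
expression vanishing on all solutions is zero in $M$.

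\item[(C)] {\em Cartan's classification} \cite{car}, in its real form
\cite{shn,mt}. Let $S$ be an infinite-dimensional closed transitive algebra of
formal vector fields. Assume that $S$ is primitive, that is, its isotropy
subalgebra is maximal, and that $[S,S]$ is dense in $S$. Then in suitable formal
coordinates $S$ consists of all vector fields, of all volume-preserving ones, of
all Hamiltonian ones or of all contact ones, over $\R$ or over $\C$. These
algebras have no nonzero proper closed ideals.

\item[(D)] {\em The homogeneous Darboux theorem} \cite[Theorem 21.1.9]{hor}. Pass
from the first jet space $J^1$ to the symplectic cone with momenta $p_0\ne0$ and
$p_i=-p_0u_{x_i}$. A contact field with characteristic $Q$ acts there as
$\{p_0Q,\cdot\}$, where $\{p_i,x_j\}=\delta_{ij}$. Suppose that some functions of
degrees $0$ and $1$ in the momenta satisfy the canonical commutation relations, and
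that their Hamiltonian fields and the Euler field are linearly independent. Then
they are part of a homogeneous canonical coordinate system. The construction is
analytic, also in parameters.
\end{itemize}

A point is called {\em generic} if it avoids the countably many proper analytic
subsets on which a system under consideration is singular or a map between spaces
of finite jets under consideration drops rank. Generic points are dense.

A field $X\in\g$ defines an endomorphism $A_X$ of $M$, obtained by substituting
$[X,G]$ for $G$. Its cokernel is the module of the centralizer of $X$. If $A_X$ is
injective, then by duality $\ad X$ maps $\hat\g$ onto itself at generic points.

Let $\K$ be $\R$ or $\C$. Let $z:U\to\K$ be a submersion and $V_0,\dots,V_q$ be
vector fields with coefficients in $\K$, $V_q\ne0$. The fields
\begin{equation}\label{witt}
X_\xi=\Re\sum_{j=0}^q\xi^{(j)}(z)V_j ,
\end{equation}
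where $\xi$ is an arbitrary $\K$-analytic function of one variable, form a real or
complex {\em Witt sheaf} if
\[
X_\xi z=\xi(z),\qquad [X_\xi,X_\eta]=X_{\xi\eta'-\eta\xi'} .
\]
Its completion is $W_1=\K[[z]]\p_z$. As a real Lie algebra, $W_1$ has no nonzero
proper closed ideals, its continuous derivations are inner, and its abelian
subalgebras have dimension at most two.

A Lie sheaf is {\em of Witt type} if
\begin{equation}\label{type}
\g=\f\oplus\w_1\oplus\dots\oplus\w_r,\qquad r\ge0,
\end{equation}
where the summands commute, $\dim\f<\infty$, and the $\w_i$ are Witt sheaves. If
$G$ commutes with all fields (\ref{witt}), the coefficient of $\xi^{(q+1)}$ in
$[G,X_\xi]$ shows that $Gz=0$. So the projections in (\ref{type}) are the
differential operators $G\mapsto X_{Gz}$, and $\hat\g$ is the direct sum of $\f$
and $r$ algebras $W_1$. In particular:
\begin{itemize}
\item[(W)] if $\g$ is of Witt type, no continuous homomorphic image of $\hat\g$ has
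an infinite-dimensional abelian subalgebra.
\end{itemize}

The classification proceeds in four steps.
\begin{enumerate}
\item[I.] We take a minimal Lie sheaf that is nowhere of Witt type and describe its
ideals.
\item[II.] If it is not abelian, we project it to an action that is primitive on
each generic orbit. Comparing centralizers with (W) then gives a contradiction.
\item[III.] We straighten the resulting abelian algebra by (D) and obtain the form
(\ref{pl}).
\item[IV.] For heat conductivity equations we use the symbol to find which Witt
sheaves can occur.
\end{enumerate}

\section{General analysis of infinite-dimensional symmetry algebras}

\begin{theo}\label{t1}
Let $\g$ be a Lie sheaf on $U$. Every point of some dense open subset of $U$ has a
neighbourhood on which $\g$ either contains an infinite-dimensional abelian Lie
sheaf or is of Witt type.
\end{theo}

The proof occupies this section. It is enough to find one such neighbourhood,
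since the argument applies to every open subset of $U$. Suppose that $\g$ is of
Witt type on no open set. Among its Lie subsheaves with this property choose one
whose set of leading derivatives is maximal, and call it $\g$ again. Then
$\dim\g=\infty$ and
\begin{itemize}
\item[$(*)$] every proper Lie subsheaf of $\g$, on any open set, is of Witt type on
some smaller open set.
\end{itemize}
These properties survive shrinking of $U$, which we do freely. We shall prove that
$\g$ is abelian.

\subsection{Ideals and centralizers}

\begin{tv}\label{l1}
{\rm(a)} Every proper ideal of $\g$ is finite-dimensional and central.

{\rm(b)} If the centralizer of $X\in\g$ is finite-dimensional, then
$[X,\hat\g]=\hat\g$ at generic points.

{\rm(c)} If $\g$ is not abelian, then $[\hat\g,\hat\g]$ is dense in $\hat\g$ at
generic points.
\end{tv}

\pf Let $\mathfrak i$ be a proper ideal. By $(*)$ we may assume that it is of Witt
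type. Suppose that it has a Witt summand $\w$. Since $\w=[\w,\w]$, the Jacobi
identity gives $[\g,\w]\subset[\mathfrak i,\w]\subset\w$. For a germ $G\in\g$, the
derivation $\ad G$ of $W_1$ equals $\ad(g\p_z)$ for some series $g$. This series
converges, because $[G,X_1]=X_{-g'}$. Thus $G-X_g$ commutes with $\w$, and
\[
\g=\w\oplus\{G\in\g:\ Gz=0\}.
\]
By $(*)$ the second summand is of Witt type somewhere. Then so is $\g$, a
contradiction. Hence $\dim\mathfrak i<\infty$.

Let $M_f$ be the largest submodule of $M$ of finite dimension over $K$. By the
maximality property in (R), we may shrink $U$ so that $M_f$ does not grow under
further shrinking. Every $A_X$ preserves $M_f$, so the vanishing of the expressions
in $M_f$ defines an ideal of $\g$. This ideal is infinite-dimensional, hence equal
to $\g$. Therefore
\begin{equation}\label{mf}
M_f=0 .
\end{equation}
If $\ad X$ maps $\g$ into a finite-dimensional ideal, the image of $A_X$ is
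finite-dimensional. By (\ref{mf}), $A_X=0$ and $X$ is central. This proves (a).

In (b), the cokernel of $A_X$ is finite-dimensional, and so is that of every power
$A_X^j$. As $M$ is Noetherian, $\ker A_X^j\cap A_X^jM=0$ for large $j$. So
$\ker A_X^j$ is finite-dimensional, and it is zero by (\ref{mf}). Thus $A_X$ is
injective.

For (c), let $M'\subset M$ be the submodule of expressions vanishing on all
commutators. It defines an ideal containing all commutators. If $M'\ne0$, this
ideal is finite-dimensional, and we have just seen that every $X$ is then central.
So $M'=0$. This means that, for every $j$, the $j$-jets of commutators span the
$j$-jets of $\g$ at generic points. $\rhd$

\subsection{Reduction to a primitive action}

From now on we assume that $\g$ is not abelian and seek a contradiction.

\begin{tv}\label{l2}
On some open set there are coordinates $(w,y,c)$, with $y\in\R^s$ and $s\ge1$, in
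which every $G\in\g$ has the form
\[
G=\sum\alpha^i(w,y,c)\p_{w_i}+\pi G,\qquad \pi G=\sum\xi^i(y,c)\p_{y_i},
\]
and such that at each generic point, taken as the origin, the algebra
\[
S=\{\pi G|_{c=0}:\ G\in\hat\g\}
\]
is transitive and primitive.
\end{tv}

\pf We may assume that the orbits of $\g$ have constant dimension and are the level
sets of $c$. Consider the $\g$-invariant foliations, on all open subsets, whose
leaves lie in the orbits and have smaller dimension than the orbits. The foliation
by points is one of them. Choose one with leaves of maximal dimension, and choose
$y$ so that its leaves are the level sets of $(y,c)$. Then $G$ has the stated form
and $S$ is transitive.

The algebra $S$ is imprimitive at $(y,c)$ exactly when there is a subspace
$0\ne E\ne\R^s$ such that the elements of $S$ with value in $E$ form a subalgebra.
This is a semialgebraic condition on $E$ and on the $1$-jets of finitely many
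sections of $\g$. The triples $(y,c,E)$ satisfying it therefore form a subanalytic
set. Its projection to the $(y,c)$-space is either nowhere dense, or contains an
open set over which $E$ can be chosen analytically \cite{bm}.

In the second case, restrict this choice to a slice $y=y_0$. The subspaces
$E(y_0,c)$ are preserved by the isotropy algebras, so the flows of $\pi\g$ carry
them to an invariant analytic distribution. It is involutive by the subalgebra
condition. (This is Lie's correspondence between intermediate subalgebras and
invariant foliations, with $c$ as a parameter.) Its preimage in $U$ contradicts the
maximality of our foliation. So the first case holds, and we shrink $U$ to avoid
the nowhere dense set. $\rhd$

\medskip
The map $\pi$ is a homomorphism. By Lemma~\ref{l1}, its kernel is
finite-dimensional and central, and $[S,S]$ is dense in $S$. The dimension of the
space of $j$-jets of $S$ is the same at all generic points. Hence so is $\dim S$.

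\subsection{Exclusion of the primitive algebras}

\noindent{\bf Case 1.} $S$ is finite-dimensional.

Every continuous homomorphism $W_1\to S$ is zero. So a Witt subsheaf of $\g$ would
lie in $\ker\pi$, which is impossible. By $(*)$, the centralizer of a non-central
field $X\in\g$ is therefore finite-dimensional. By Lemma~\ref{l1}(b), $\ad X$ maps
$S$ onto itself at a generic point, and hence is injective on $S$. But it
annihilates the image of $X$, which is nonzero there. This is a contradiction.

\medskip
\noindent{\bf Case 2.} $S$ is infinite-dimensional.

Now $S$ is one of the algebras in (C). Choose fields $Y_1,\dots,Y_s\in\g$ whose
projections are independent at every point, and put
\[
\mathfrak c_a=\{G\in\g:\ \pi[Y_a,G]=0\}.
\]
These are proper Lie subsheaves, because $S$ has no centre. By $(*)$ we may assume
that all of them are of Witt type.

Fix a generic point. Let $X$ be one of the $Y_a$, chosen in the contact case so that
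its image in $S$ is not tangent to the contact distribution at the origin. In
formal coordinates over $\K$ in which $S$ has its standard form, we may take this
image to be $\p_{y_1}$. In the Hamiltonian case $y_2$ denotes the coordinate
conjugate to $y_1$. In the contact case $y_1$ is the dependent variable and $y_2$ an
independent one.

Integration in $y_1$ shows that $[X,S]=S$. (For volume-preserving fields one
corrects the divergence of the antiderivative by a field independent of $y_1$.) If
$S\ne W_1$, the centralizer of $X$ in $S$ contains the infinite-dimensional abelian
algebra of fields
\begin{equation}\label{ab}
f(y_2)\p_{y_1},
\end{equation}
prolonged in the contact case.

Put $L=\pi\hat\g$, and let $J_k$ be the ideal of elements of $L$ vanishing to order
$k$ in $c$. Thus $L/J_1=S$.

\begin{tv}\label{l3}
We have $[X,J_k]=J_k$ for all $k\ge1$. If $J_1\ne0$, then $\ad X$ has a nonzero
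kernel on $J_1$.
\end{tv}

\pf Let $\sum_{|\alpha|=k}c^\alpha V_\alpha(y)$ be the leading term of an element of
$J_k$. Since the point is generic, for each $j$ the $j$-jets in $y$ of the fields
$\pi G$ form a vector bundle near it. This bundle is defined by linear equations
$P(y,c,\p_y)\xi=0$, which hold on $L$. Their lowest terms in $c$ show that the
$j$-jet of $V_\alpha$ is the $j$-jet of an element of $S$. As $S$ is closed,
$V_\alpha\in S$.

So $J_k/J_{k+1}$ is a closed $S$-submodule of a finite direct sum of copies of $S$.
Since $S$ is simple, projecting successively to the summands gives a finite
filtration of this module with quotients isomorphic to $S$. Hence $\ad X$ is
surjective on $J_k/J_{k+1}$. By successive approximation it is surjective on $J_k$.

If $J_1\ne0$, some $J_k/J_{k+1}$ contains a submodule isomorphic to $S$. Thus there
is $V\in J_k\setminus J_{k+1}$ with $[X,V]\in J_{k+1}$. Subtracting a suitable
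element of $J_{k+1}$ makes $V$ commute with $X$. $\rhd$

\medskip
By Lemma~\ref{l3}, every element of $S$ commuting with $X$ lifts to an element of
$L$ commuting with $X$. So the centralizer of $X$ in $S$ is a homomorphic image of
$\hat{\mathfrak c}_a$. By (W) it cannot contain (\ref{ab}). We conclude that
$S=W_1$ at every generic point.

\subsection{The Witt algebra}

We now have $s=1$ or $s=2$. If $s=2$, the linear isotropy algebra is a copy of $\C$
in $\mathfrak{gl}(2,\R)$. On an open set it determines an invariant analytic
complex structure on the fibres $c={\rm const}$. In both cases, with $X=Y_1$, there
is a coordinate $z\in\K$ on the fibres such that
\[
\pi G=\xi_G(z,c)\p_z,\qquad \xi_X=1,
\]
and $\xi_G$ is $\K$-analytic in $z$.

Fix a generic point. The centralizer of $X$ in $L$ consists of the fields
$b(c)\p_z$, where $b$ runs over a real vector space $C$ of formal series. This
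centralizer is abelian and is the image of $\hat{\mathfrak c}_1$, so $\dim C<\infty$
by (W). Hence the centralizer of $X$ in $\g$ is finite-dimensional, and
$[X,\hat\g]=\hat\g$ by Lemma~\ref{l1}(b).

For $b\in C$ there is therefore $G\in\hat\g$ with $\xi_G=b(c)z+b_1(c)$. Its
commutator with $\tilde b\,\p_z$, where $\tilde b\in C$, shows that
$b\tilde b\in C$. So $C$ is a finite-dimensional algebra of power series. Each of
its elements satisfies a polynomial equation with real coefficients and is thus a
constant. Lemma~\ref{l3} now gives $J_1=0$, so restriction to $c=0$ is an
isomorphism $L\to W_1$.

Choose $Y\in\hat\g$ that restricts to $z\p_z$. Then $\xi_Y=z+b_0(c)$. The field $Y$
converges, since it solves the system $\p_z^2\xi_G=0$, $G\in\g$, whose solution
space is finite-dimensional. Replacing $z$ by $z+b_0(c)$, we get $\xi_Y=z$.

If $G\in\hat\g$ restricts to $az^k\p_z$, then $[\pi Y,\pi G]=(k-1)\pi G$, so
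$\xi_G=b(c)z^k$. Applying $(\ad X)^k$ shows that $b\in C$. By continuity, $\xi_G$
is independent of $c$ for all $G\in\hat\g$. The same then holds for all sections of
$\g$ near our point, because finitely many germs span the jets of any given order
in a neighbourhood.

Next let $Z\in\ker\pi$ and write $Z=[X,V]$. Then $\xi_V$ is constant. The fields
$Z$, $[Y,X]+X$ and $[Y,V]+V$ lie in $\ker\pi$ and so are central. Therefore
\[
0=[Y,Z]=[[Y,X],V]+[X,[Y,V]]=-2Z .
\]
Thus $\ker\pi=0$, which means that $M$ is generated by the real and imaginary parts
of $\xi_G$. As $\xi_G$ is a $\K$-analytic function of $z$ alone, every $G\in\g$ is
given by a formula (\ref{witt}) with $\xi=\xi_G$ and fixed meromorphic $V_j$. The
jets of the functions $\xi_G$ are arbitrary, so this formula solves the equations of
$\g$ for every $\xi$.

Hence $\g$ is a Witt sheaf on an open set, contrary to its choice. This
contradiction shows that $\g$ is abelian. Theorem~\ref{t1} is proved. $\rhd$

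\section{Group classification of scalar equations}

Consider an analytic equation
\begin{equation}\label{eq}
E(x,u,u_{(1)},\dots,u_{(k)})=0,\qquad x\in\R^N,\quad N\ge2,\quad k\ge2,
\end{equation}
where $\p E/\p u_\alpha\ne0$ for some $|\alpha|=k$. We regard it as a hypersurface
in $J^k$ and take a small piece with connected fibres over $J^1$. Splitting the
invariance criterion along these fibres gives a linear system of order at most $k$
for the characteristic $Q(x,u,u_{(1)})$. So the contact symmetries form a Lie sheaf
$\g$ on an open subset of $J^1$.

We need the following uniform bound. It is of a known kind \cite{sdb,gri}, and we
include the short proof.

\begin{tv}\label{l4}
There is a number $B(N,k)$ such that, for every linear system of order at most $k$
for one function of $2N+1$ variables, the dimension of the solution space is either
infinite or at most $B(N,k)$.
\end{tv}

\pf Construct a Gr\"obner basis by adding one reduced operator at a time. Each new
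operator comes from a given equation or from the compatibility condition of two
earlier operators. So the $i$-th leading derivative has order at most $2^ik$, and it
is not a derivative of an earlier one. Such sequences of multi-indices form a
finitely branching tree. By Dickson's lemma the tree has no infinite branch, so it
is finite. Hence all leading derivatives in the basis have order at most some
$B_0(N,k)$. If the solution space is finite-dimensional, they include a pure
derivative in each variable, and the dimension is at most $B_0^{2N+1}$. $\rhd$

\begin{theo}\label{t2}
Near each point of a dense open subset of the hypersurface (\ref{eq}), exactly one
of the following holds.
\begin{enumerate}
\item[{\rm(i)}] The equation is contact-equivalent to a partially linear equation
(\ref{pl}).
\item[{\rm(ii)}] Its contact symmetry algebra is
$\f\oplus\w_1\oplus\dots\oplus\w_r$, where $\dim\f\le B(N,k)$ and the $\w_i$ are
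Witt sheaves. The numbers of real and complex ones satisfy
$r_\R+2r_\C\le N+1$.
\end{enumerate}
\end{theo}

\pf Equation (\ref{pl}) admits the abelian algebra of fields $h(x)\p_u$ with
$L_ih=0$. So (i) and (ii) exclude each other by (W). We apply Theorem~\ref{t1}.

\medskip
\noindent{\bf Case 1.} $\g$ is of Witt type.

The algebra $\f$ is defined by the determining equations together with the equations
$Gz_i=0$, which are of first order in $Q$. Lemma~\ref{l4} bounds its dimension.

Take the field with $\xi=1$ from each Witt summand, and also the field with
$\xi=\sqrt{-1}$ from each complex one. These $r_\R+2r_\C$ fields commute. They are
pointwise independent, as their action on the $z_i$ shows. Their Hamiltonians are
thus independent functions in involution on a symplectic manifold of dimension
$2N+2$. So there are at most $N+1$ of them.

\medskip
\noindent{\bf Case 2.} $\g$ contains an infinite-dimensional abelian sheaf
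$\mathfrak a$.

Choose a characteristic $Q_0$ in $\mathfrak a$ and an open set on which $Q_0\ne0$.
Among the ratios $Q/Q_0$, $Q\in\mathfrak a$, choose a maximal functionally
independent family $\bar x_1,\dots,\bar x_l$. These functions and $\bar p_0=p_0Q_0$
are in involution. The Euler field is independent of their Hamiltonian fields,
because it does not annihilate $\bar p_0$. By (D) there are contact coordinates in
which $\mathfrak a$ consists of fields
\begin{equation}\label{h}
h(\bar x_1,\dots,\bar x_l)\p_{\bar u} .
\end{equation}

The new coordinates can be used at all jets where $d\bar x_1,\dots,d\bar x_N$ are
independent on the graph. They fail on a hypersurface $\Sigma\subset J^2$. Generic
points of the equation lie off $\Sigma$, unless $k=2$ and the equation is an open
piece of $\Sigma$.

In this exceptional case the equation admits all fields $h(\bar x)\p_{\bar u}$. At a
generic point of it, $d\bar x$ has corank one on the graph. After a linear change of
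$\bar x$, the Legendre transformation in $\bar x_N$ alone is regular there. It
leaves the fields $h(\bar x_1)\p_{\bar u}$ unchanged, and we take these as
$\mathfrak a$.

So in all cases we obtain an equation invariant under $u\to u+h(x)$ for an
infinite-dimensional space of functions $h$. On an open set the $k$-jets of these
functions span a vector subbundle of $J^k$, given by linear equations
$L_1h=\dots=L_rh=0$. The equation is invariant under translations by this subbundle.
Hence it has the form (\ref{pl}). $\rhd$

\medskip
In particular, an equation with more than $B(N,k)$ symmetries is partially linear or
admits a Witt algebra. In case (ii) the dimension of the space of $j$-jets of
symmetries grows at most linearly in $j$. So {\em an equation whose symmetries
involve an arbitrary function of two or more variables is partially linear.}

\section{Group classification of heat conductivity equations}

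We turn to the class
\begin{equation}\label{heat}
u_t=F(t,x,u,u_{(1)},\dots,u_{(m)}),\qquad x\in\R^n,\quad m\ge2,
\end{equation}
where $u_{(j)}$ now denotes derivatives in $x$, and
\[
\sigma(\eta)=\sum_{|\alpha|=m}F_{u_\alpha}\eta^\alpha\ne0
\qquad\mbox{for all real }\eta\ne0 .
\]
It contains all strictly parabolic equations and, for $n=1$, all evolution equations
of order $m\ge2$. A characteristic $Q$ defines a symmetry if and only if
\begin{equation}\label{det}
D_tQ=\sum_\alpha F_{u_\alpha}D_x^\alpha Q
\end{equation}
by virtue of (\ref{heat}).

\subsection{Equations in any number of space variables}

\begin{tv}\label{l5}
{\rm(a)} If a function $f(t,x,u,u_t,u_x)$ satisfies $D_{x_i}f=0$ for all $i$ by
virtue of (\ref{heat}), then $f=f(t)$.

{\rm(b)} Every contact symmetry of (\ref{heat}) has a characteristic of the form
$Q=-\tau(t)u_t+\phi(t,x,u,u_x)$.
\end{tv}

\pf Since $u_{tx_i}=D_{x_i}F$ has order $m+1\ge3$, we get $f_{u_t}=0$. Splitting
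with respect to the second and then the first derivatives in $x$ gives (a).

Contact symmetries preserve the characteristic cone of the equation, and the real
points of this cone are the multiples of $dt$. So the coefficient $\tau=-Q_{u_t}$ of
$\p_t$ satisfies $D_{x_i}\tau=0$, and (a) applies. $\rhd$

\medskip
Below, an {\em admissible} transformation is a contact transformation of
$(x,u,u_x)$ depending on $t$ as a parameter. Such transformations preserve the class
(\ref{heat}) near generic points.

\begin{theo}\label{t3}
Near each point of a dense open set, equation (\ref{heat}) has exactly one of the
following properties.
\begin{enumerate}
\item[{\rm(i)}] An admissible transformation reduces it to
\begin{equation}\label{plh}
u_t=Lu+G(t,x,M_1u,\dots,M_\nu u),\qquad \nu\ge0,
\end{equation}
where $L$ and the $M_i$ are linear differential operators in $x$ of order at most
$m$, with coefficients depending on $t,x$, and the system $h_t=Lh$, $M_ih=0$ has an
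infinite-dimensional space of solutions.
\item[{\rm(ii)}] Its contact symmetry algebra is
$\f\oplus\w_1\oplus\dots\oplus\w_r$, where $\dim\f\le B(n+1,m)$ and all $\w_i$ are
complex Witt sheaves. Here $2r\le n+1$, and $r=0$ if $n=1$.
\end{enumerate}
Any Witt sheaf of symmetries is reduced by an admissible transformation to the form
\begin{equation}\label{nf}
Q_\xi=-2\Re\Big[\xi(z)u_z+\sum_{j=1}^q\xi^{(j)}(z)\,b_j(t,y,u,u_y)\Big],
\end{equation}
where $z=x_1+ix_2$ and $y=(x_3,\dots,x_n)$.
\end{theo}

\pf {\bf Case 1.} There is an infinite-dimensional abelian sheaf of symmetries.

The fields $\tau(t)\p_t$ arising from it commute, so they span a space of dimension
at most one. We may therefore assume that $\tau=0$. We now straighten the sheaf as in
the proof of Theorem~\ref{t2}, in the space of $(x,u,u_x)$ with $t$ as a parameter.
This gives symmetries $h(t,x)\p_u$.

Let $L$ be the linearization of $F$ at one fixed function of $(t,x)$. By
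(\ref{det}), $h_t=Lh$, and the derivative of $F-Lu$ along the jet of $h$ vanishes
identically. Let $M_ih=0$ be the equations of the bundle spanned by the $m$-jets in
$x$ of the functions $h$. Then the equation has the form (\ref{plh}).

\medskip
\noindent{\bf Case 2.} There is a Witt sheaf of symmetries.

Write its characteristics as $Q_\xi=2\Re\sum_{j=0}^qa_j\xi^{(j)}(z)$ with
$a_q\ne0$. The coefficient of $\xi^{(q+m)}$ in (\ref{det}) gives
\[
\sigma(D_xz)=0 .
\]
If $z$ is real, then $D_xz=0$, so $z=z(t)$ by Lemma~\ref{l5}. The coefficient of
$\xi^{(q+1)}$ then gives $\dot z=0$, which is absurd. So $z$ is complex. If $n=1$, we
again get $z=z(t)$, which is not a submersion to $\C$. Hence $n\ge2$.

The homomorphism $X_\xi\mapsto\tau\p_t$ has a nonzero kernel, because $X_1$ and $X_i$
commute. Since $W_1$ is simple, $\tau=0$. Thus $z$ and the $a_j$ do not depend on
$u_t$, and the $X_\xi$ are contact fields in $(x,u,u_x)$ with parameter $t$. Counting
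commuting fields as in Theorem~\ref{t2} gives $2r\le n+1$. Together with
Theorem~\ref{t1}, Lemma~\ref{l4} and (W), this proves the alternative between (i) and
(ii).

It remains to derive (\ref{nf}). Put $A_j=p_0a_j$ and
$\Psi_\xi=\sum A_j\xi^{(j)}(z)$. Separating the terms that are linear and antilinear
in $\xi$ and $\eta$, we write the defining relations of a Witt sheaf as
\[
\{\Psi_\xi,z\}=\xi(z),\quad \{\Psi_\xi,\bar z\}=0,\quad
\{\Psi_\xi,\Psi_\eta\}=\Psi_{\xi\eta'-\eta\xi'},\quad
\{\Psi_\xi,\bar\Psi_\eta\}=0 .
\]
Compare the coefficients of the derivatives of $\xi$ and $\eta$, taking $\xi=1$ and
$\xi=z$ in the third relation. This yields
\begin{equation}\label{pb}
\begin{gathered}
\{z,\bar z\}=0,\quad \{A_j,z\}=\delta_{j0},\quad \{A_j,\bar z\}=0,\quad
\{A_0,A_j\}=0,\\
\{A_i,\bar A_j\}=0,\qquad \{A_1,A_j\}=(j-1)A_j\quad (j\ge1).
\end{gathered}
\end{equation}
So $x_1=\Re z$, $x_2=\Im z$, $p_1=2\Re A_0$ and $p_2=-2\Im A_0$ satisfy the canonical
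relations.

If the Euler field were a combination of their Hamiltonian fields on an open set, the
Liouville form would be $p_1dx_1+p_2dx_2$. This is impossible, as the cone has
dimension $2n+2\ge6$. So (D) applies at generic points. In the resulting coordinates
$A_0=-p_0u_z$. By (\ref{pb}), the $A_j$ with $j\ge1$ are independent of
$x_1,x_2,p_1,p_2$. This is (\ref{nf}). $\rhd$

\subsection{Second-order equations in two space variables}

\begin{theo}\label{t4}
Let $n=m=2$. Near each point of a dense open set, equation (\ref{heat}) has an
infinite-dimensional contact symmetry algebra if and only if an admissible
transformation reduces it to one of the equations in Table 1.
\end{theo}

\begin{center}
{\it Table 1.}\ {\bf Heat conductivity equations in the plane with infinite symmetry}

\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l|l|}\hline
No. & Equation & Symmetries\\ \hline
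1 & $u_t=Lu+G(t,x,M_1u,\dots,M_\nu u)$ & $h\p_u$,\ \ $h_t=Lh$,\ \ $M_ih=0$\\ \hline
2 & $u_t=f(t,\,e^{-u}\Delta u)$ &
$\xi\p_z+\bar\xi\p_{\bar z}-(\xi'+\bar\xi')\p_u$\\ \hline
3 & $u_t=f(t,\,u,\,\Delta u/|\nabla u|^2)$ & $\xi\p_z+\bar\xi\p_{\bar z}$\\ \hline
\end{tabular}
\end{center}

Here the first equation is as in Theorem~\ref{t3}(i), $\xi(z)$ is an arbitrary
holomorphic function, and $f$ has a nonzero derivative in its last argument.

\medskip
\pf By Theorem~\ref{t3} we need only find the equations that admit (\ref{nf}). Now
$b_j=b_j(t,u)$, and two functions $p_0b$ and $p_0\tilde b$ are in involution exactly
when $b$ and $\tilde b$ are proportional over the functions of $t$.

Suppose that $q\ge2$ and $b_q\ne0$. By (\ref{pb}), both $b_1$ and $b_q$ are
proportional to $\bar b_q$. Then $\{A_1,A_q\}=0$, contrary to (\ref{pb}). So $q\le1$.
The relation $\{A_1,\bar A_1\}=0$ gives $b_1=c(t)\beta(t,u)$ with $\beta$ real, and a
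change of $u$ makes $\beta=1$. The symmetries become
\[
\xi\p_z+\bar\xi\p_{\bar z}-(c\xi'+\bar c\bar\xi')\p_u .
\]
Put $v=\Delta u$. Their prolongations have the components
\begin{gather*}
\delta u_t=-(\dot c\xi'+\dot{\bar c}\bar\xi'),\qquad \delta v=-(\xi'+\bar\xi')v,\\
\delta u_z=-\xi'u_z-c\xi'',\qquad
\delta u_{zz}=-2\xi'u_{zz}-\xi''u_z-c\xi''' .
\end{gather*}
We split the invariance condition with respect to $\xi,\xi',\xi'',\xi'''$. The
coefficient of $\xi$ shows that $F$ is independent of $z$ and $\bar z$. After
shrinking the interval of $t$, three cases remain.

\medskip
\noindent{\bf Case 1.} $c=0$. We get $F_{u_{zz}}=0$ and $u_zF_{u_z}+vF_v=0$, together
with the conjugate equations. This is equation 3.

\medskip
\noindent{\bf Case 2.} $c$ is real and nonzero. Rescaling $u$ makes $c=1$. We get
$F_{u_{zz}}=F_{u_z}=0$ and $F_u+vF_v=0$. This is equation 2.

\medskip
\noindent{\bf Case 3.} $\Im c\ne0$. Again $F=F(t,u,v)$, and now $cF_u+vF_v=\dot c$.
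The imaginary and real parts give
\[
F=\lambda(t)u+\mu(t)\ln|v|+\kappa(t).
\]
This equation admits $h\p_u$ with $h=h_0(x)\exp\int\lambda\,dt$ and $h_0$ harmonic. So
it is of type 1.

\medskip
The same computation shows that equations 2 and 3 admit the listed fields. $\rhd$

\section{Comparison to other classifications}

\subsection{One space variable}

Let $n=1$. A nonzero operator $M_i$ in (\ref{plh}) would make the system $h_t=Lh$,
$M_ih=0$ finite-dimensional, so (\ref{plh}) is linear. Theorem~\ref{t3} then says
that an evolution equation with an infinite-dimensional contact symmetry algebra is
contact-linearizable. This is the infinite-dimensional part of Magadeev's theorem
\cite{mag}, and it agrees with what was found for (\ref{zl}) in \cite{zl}. For the
finite-dimensional algebras in this case, the bounds of \cite{zl,blz,mag} are explicit
and much smaller than ours.

\subsection{The Ricci flow}

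The equation $u_t=e^{-u}\Delta u$, with $n=2$, is the fast diffusion equation
$\rho_t=\Delta\ln\rho$ for $\rho=e^u$. The terms of (\ref{det}) that are quadratic in
the second derivatives give $\phi_{u_{x_i}u_{x_j}}=0$. So all its contact symmetries
are point symmetries. By \cite{dks}, these form the direct sum of
$\langle\p_t,\ t\p_t+\p_u\rangle$ and the conformal algebra in row 2 of Table 1. Hence
the Ricci flow is not partially linear in any contact coordinates, and the Witt
summands in Theorems~\ref{t2} and \ref{t3} cannot be omitted. Theorem~\ref{t4} shows
that in the plane this phenomenon is confined to two families.

\subsection{The size of the finite-dimensional part}

The small bounds found for $n=1$ have no analogue that is polynomial in $n$. Consider
\[
u_t=\sum_{i=1}^n\exp(u_{x_ix_i}),\qquad n\ge2 .
\]
For $Q=-\tau u_t+\phi$, the third derivatives cancel in (\ref{det}). Splitting with
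respect to the exponentials gives
\[
\phi_t=0,\qquad
D_{x_i}^2\phi-\sum_j\phi_{u_{x_j}}u_{x_ix_ix_j}=\phi_u-\dot\tau\quad(i=1,\dots,n).
\]
Splitting these with respect to the second derivatives, we find
\[
\phi=cu+h(x)-\sum_j\Big(\frac c2x_j+c_j\Big)u_{x_j},\qquad
h_{x_ix_i}=c-\dot\tau,\qquad \ddot\tau=0,
\]
with constants $c,c_j$. So $h$ is determined up to a polynomial of degree at most one
in each variable, and the symmetry algebra has dimension $2^n+n+3$. Thus $B(n+1,2)$
grows at least exponentially, already for heat conductivity equations.

\section{Concluding remarks}

We have shown that infinite Lie symmetry of a scalar analytic equation comes either
from a linear superposition principle or from Witt algebras. Without the first, the
whole symmetry algebra has the form (\ref{type}), with bounds depending only on the
order and the number of variables.

Theorem~\ref{t1} is not specific to scalar equations. It applies to the point
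symmetries of analytic systems, and to the equivalence algebras of classes of
equations whenever these are given by analytic determining equations. In the abelian
case, straightening a maximal pointwise independent family of the fields brings all of
them to the form $\sum h^a(y)\p_{w_a}$. This is again a superposition principle, for
the variables $w$.

Our results concern analytic equations near generic points. We have not treated smooth
equations or singular points, and we have not determined the best value of $B(N,k)$.

\begin{thebibliography}{99}

\bibitem{zl} R.Z. Zhdanov and V.I. Lahno, Group classification of heat conductivity
equations with a nonlinear source, {\it J. Phys. A} {\bf 32} (1999), 7405--7418.

\bibitem{blz} P. Basarab-Horwath, V. Lahno and R. Zhdanov, The structure of Lie
algebras and the classification problem for partial differential equations, {\it Acta
Appl. Math.} {\bf 69} (2001), 43--94.

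\bibitem{mag} B.A. Magadeev, On group classification of nonlinear evolution equations,
{\it St. Petersburg Math. J.} {\bf 5} (1994), 345--359.

\bibitem{bl} V.M. Boyko and O.V. Lokaziuk, Group classification and equivalence of two
classes of evolution equations of arbitrary order, arXiv:2611.21124.

\bibitem{dks} V.A. Dorodnitsyn, I.V. Knyazeva and S.R. Svirshchevskii, Group properties
of the heat equation with a source in the two- and three-dimensional cases, {\it
Differ. Uravn.} {\bf 19} (1983), 1215--1223.

\bibitem{hz} Q. Huang and R. Zhdanov, Realizations of the Witt and Virasoro algebras and
integrable equations, {\it J. Nonlinear Math. Phys.} {\bf 27} (2020), 36--56.

\bibitem{kb} S. Kumei and G.W. Bluman, When nonlinear differential equations are
equivalent to linear differential equations, {\it SIAM J. Appl. Math.} {\bf 42} (1982),
1157--1173.

\bibitem{car} \'E. Cartan, Les groupes de transformations continus, infinis, simples,
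{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1909), 93--161.

\bibitem{gui} V. Guillemin, A Jordan--H\"older decomposition for a certain class of
infinite dimensional Lie algebras, {\it J. Differential Geom.} {\bf 2} (1968), 313--345.

\bibitem{bel} C. Berline and D. Lascar, Superstable groups, {\it Ann. Pure Appl. Logic}
{\bf 30} (1986), 1--43.

\bibitem{cs} P.J. Cassidy and M.F. Singer, A Jordan--H\"older theorem for differential
algebraic groups, {\it J. Algebra} {\bf 328} (2011), 190--217.

\bibitem{riq} C. Riquier, {\it Les syst\`emes d'\'equations aux d\'eriv\'ees partielles},
Gauthier-Villars, Paris, 1910.

\bibitem{sei} W.M. Seiler, {\it Involution}, Springer, Berlin, 2010.

\bibitem{shn} S. Shnider, The classification of real primitive infinite Lie algebras,
{\it J. Differential Geom.} {\bf 4} (1970), 81--89.

\bibitem{mt} T. Morimoto and N. Tanaka, The classification of the real primitive infinite
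Lie algebras, {\it J. Math. Kyoto Univ.} {\bf 10} (1970), 207--243.

\bibitem{hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators
III}, Springer, Berlin, 1985.

\bibitem{bm} E. Bierstone and P.D. Milman, Semianalytic and subanalytic sets, {\it Publ.
Math. IH\'ES} {\bf 67} (1988), 5--42.

\bibitem{sdb} A. Seidenberg, On the length of a Hilbert ascending chain, {\it Proc. Amer.
Math. Soc.} {\bf 29} (1971), 443--450.

\bibitem{gri} D. Grigoriev, Weak B\'ezout inequality for D-modules, {\it J. Complexity}
{\bf 21} (2005), 532--542.

\end{thebibliography}
\end{document}
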